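\documentclass[draftcls,onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\dv}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Rate-Distortion Region for a Class of $K$-Encoder Gaussian Source Coding Problems Under Logarithmic Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider multiterminal source coding under logarithmic loss, with $K$ encoders and a separate distortion constraint on every source. Courtade and Weissman solved this problem for two encoders and left the case of three or more open. We determine the rate-distortion region, for every $K$ and all distortion levels, for Gaussian sources that are independent given one hidden Gaussian factor. The Berger-Tung scheme with Gaussian test channels and no time sharing achieves the whole region. Logarithmic loss does not control the error covariance, on which the converses for squared error rely. Our converse rests instead on a new entropy inequality that bounds the conditional entropy of the hidden factor \textit{from above}. We prove it with the de Bruijn identity, by following Fisher information matrices along several families of auxiliary observations, each of which decouples one source from the others. The same inequality shows that public interaction among the encoders does not reduce the sum-rate. As an application, we find the exact cost of distributed encoding for a large number of sensors.
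\end{abstract}

%=====================================================================
\section{Introduction}
%=====================================================================

Consider a network of $K$ encoders and one decoder. Encoder $k$ observes an independent and identically distributed (i.i.d.) string $Y_k^n$ and describes it by a message $M_k$ of rate $R_k$. For every symbol of every source, the decoder announces a probability distribution and is charged the negative logarithm of the likelihood of the true value. The goal is to find the rates at which the average loss on source $k$ can be kept below $D_k$, for all $k$ at once. This is the multiterminal source coding problem of Berger and Tung~\cite{B77,T78} under logarithmic loss.

For finite alphabets, Courtade and Weissman~\cite{CW14} solved two instances of it. One is the case $K=2$. The other is the CEO problem, in which the sources are independent given a hidden variable $X$ and only $X$ is reproduced. They left open the problem with $K\ge3$ and constraints on the sources themselves, which in general contains the problem of K\"orner and Marton~\cite{KM79}. The same two instances are understood for Gaussian sources. For two scalar sources, the converse comes from the inequality of Courtade and Jiao~\cite{CJ14} or from Courtade's strong entropy power inequality~\cite{C18}. The vector Gaussian CEO problem was solved by U\u{g}ur \textit{et al.}~\cite{UEZ20}, and the equivalent hypothesis testing problem by Zaidi~\cite{Z21}.

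More is known under squared error. Besides the CEO problem~\cite{O05,PTR04} and the two-encoder problem~\cite{WTV08}, the region is known for tree sources with a single distortion constraint~\cite{TVW10}. With several constraints, the Berger-Tung bound is tight for the sum-rate of certain symmetric problems~\cite{WTV08}, under various sufficient conditions~\cite{WCW10,YZX13,O10}, and at high resolution or weak dependence~\cite{WC14}. These converses do not transfer to logarithmic loss, because a small conditional entropy does not imply a small mean squared error. For example, a binned code may leave the decoder with a short list of points that lie far apart.

In this paper we solve the logarithmic loss problem for the sources
\begin{equation}
Y_k = X+Z_k,\qquad k\in\mc K:=\{1,\ldots,K\},
\label{model}
\end{equation}
where $X,Z_1,\ldots,Z_K$ are independent Gaussian variables. Up to scaling, these are the Gaussian one-factor models. They include all exchangeable Gaussian sources with positive correlation and, for $K=3$, an open set of covariance matrices. Each $Y_k$, as well as $X$, may carry its own distortion constraint. To our knowledge, no complete region under logarithmic loss was known for three or more mutually correlated Gaussian sources that are all reproduced. We do not treat arbitrary covariance matrices.

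Our starting point is the converse technique of~\cite{Z21}, which builds on Ekrem and Ulukus~\cite{EU14}. Given $X$ and the messages, the sources are independent, so their matrix of minimum mean squared errors (MMSE) has no cross terms. This determines the Fisher information of $X$, and yields a sharp \textit{lower} bound on $h(X^n|M_1,\ldots,M_K)$. The converse here also needs a sharp \textit{upper} bound on this entropy, which in the CEO problem is simply the distortion constraint. We obtain one by using the vanishing of cross terms in other places. For each $k$ we construct a family of Gaussian observations that make $Y_k$ independent of the remaining variables. We apply the de Bruijn identity along all these families, and show that a suitable combination of the derivatives is a sum of non-negative terms. The use of an auxiliary observation to create conditional independence comes from~\cite{WTV08,WCW10}. The use of a monotone path, tuned by the first-order conditions of the Gaussian problem, comes from~\cite{LV07,WC14}.

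\subsection{Outline and Notation}

Section~\ref{secII} defines the problem, and Section~\ref{secIII} gives the region and two special cases. Section~\ref{secIV} states the entropy inequalities behind the converse and draws further consequences. The proofs are in the appendices.

Logarithms are natural. For $\mc S\subseteq\mc K$ we write $\mc S^c=\mc K\setminus\mc S$ and $M_{\mc S}=\{M_k\}_{k\in\mc S}$. Vectors and matrices are in boldface, $\dv e_k$ is a coordinate vector, and $\preceq$ is the positive semidefinite order. We set $Y_0:=X$.

%=====================================================================
\section{Problem Formulation}\label{secII}
%=====================================================================

Let $X,Z_1,\ldots,Z_K$ in~\eqref{model} be real with zero means and positive variances $\sigma_X^2,\sigma_1^2,\ldots,\sigma_K^2$, and take $n$ independent copies of these variables. Encoder $k\in\mc K$ sends $M_k=\phi_k(Y_k^n)$, where
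\begin{equation}
\phi_k:\mathbb R^n\to\{1,\ldots,L_k\}.
\end{equation}
From $M_{\mc K}$, the decoder forms a probability density $\hat Y_{k,i}$ on $\mathbb R$ for each $0\le k\le K$ and $1\le i\le n$.

\begin{definition}
A tuple $(R_1,\ldots,R_K,D_0,\ldots,D_K)$ is achievable if, for every $\delta>0$, some code of some length $n$ satisfies
\begin{subequations}
\begin{align}
\frac1n\log L_k&\le R_k+\delta, && k\in\mc K,\\
\frac1n\sum_{i=1}^n\mathbb E\big[-\log\hat Y_{k,i}(Y_{k,i})\big]&\le D_k+\delta, && 0\le k\le K.
\end{align}
\end{subequations}
The set of achievable tuples is denoted by $\mc{RD}$.
\end{definition}

The constraint on $Y_k$ is void when $D_k\ge h(Y_k)$. The model therefore allows pure helpers, and contains the CEO problem.

%=====================================================================
\section{Rate-Distortion Results}\label{secIII}
%=====================================================================

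\subsection{The Region}

We begin with an outer bound in terms of entropies. Let $\mc{RD}^\star$ be the closure of the set of tuples that satisfy, for some $n$ and some encoders,
\begin{equation}
R_k\ge\frac1n\log L_k\quad(k\in\mc K),\qquad D_k\ge\frac1n h(Y_k^n|M_{\mc K})\quad(0\le k\le K).
\label{entropy-region}
\end{equation}
The expected loss on $Y_{k,i}$ is at least $h(Y_{k,i}|M_{\mc K})$, and entropy is subadditive. Hence $\mc{RD}\subseteq\mc{RD}^\star$.

For $\gamma=(\gamma_1,\ldots,\gamma_K)$ with $0\le\gamma_k<1/\sigma_k^2$ and for $\mc A\subseteq\mc K$, define
\begin{equation}
N_{\mc A}=\Big(\frac1{\sigma_X^2}+\sum_{k\in\mc A}\gamma_k\Big)^{-1},\quad
w_k=\frac1{\sigma_k^2}-\gamma_k,\quad t_k=N_{\mc K}w_k,\quad x_k=\frac{t_k}{1+t_k},
\label{parameters}
\end{equation}
and
\begin{subequations}
\begin{align}
f_{\mc S}(\gamma)&=\frac12\log\frac{N_{\mc S^c}}{N_{\mc K}}-\frac12\sum_{k\in\mc S}\log(\sigma_k^2w_k), &&\mc S\subseteq\mc K,\\
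d_0(\gamma)&=\frac12\log(2\pi eN_{\mc K}),\\
d_k(\gamma)&=\frac12\log\big(2\pi e\,\sigma_k^4w_k(1+t_k)\big), &&k\in\mc K.
\end{align}
\end{subequations}
These quantities describe the test channels
\begin{equation}
U_k=\sqrt{\gamma_k/(1-\gamma_k\sigma_k^2)}\;Y_k+W_k,
\label{test-channel}
\end{equation}
where the $W_k$ are independent standard Gaussian variables. Indeed, $N_{\mc A}=\Var(X|U_{\mc A})$ and $\sigma_k^4w_k=\Var(Y_k|X,U_k)$, while $x_k$ is the squared correlation coefficient of $X$ and $Y_k$ given $U_{\mc K}$. Also $f_{\mc S}=I(Y_{\mc S};U_{\mc S}|U_{\mc S^c})$ and $d_k=h(Y_k|U_{\mc K})$.

\begin{theorem}\label{thm-region}
The regions $\mc{RD}$ and $\mc{RD}^\star$ coincide. They consist of the tuples for which some $\gamma\in\prod_k[0,1/\sigma_k^2)$ satisfies
\begin{equation}
\sum_{k\in\mc S}R_k\ge f_{\mc S}(\gamma)\ \ \text{for all }\mc S\subseteq\mc K,\qquad
D_k\ge d_k(\gamma)\ \ \text{for all }0\le k\le K.
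\label{region}
\end{equation}
\end{theorem}

\begin{proof}
See Appendix~\ref{app-region}.
\end{proof}

Thus Gaussian quantization followed by binning is optimal, and time sharing is unnecessary. Because the converse holds for $\mc{RD}^\star$, the region stays the same if the decoder may announce a joint density for each block $Y_k^n$.

\begin{remark}
Some restriction on the covariance is to be expected. Under squared error, lattice codes can outperform the Gaussian Berger-Tung scheme when the decoder wants the difference of two strongly correlated sources~\cite{KP09}.
\end{remark}

\subsection{Two Special Cases}

\subsubsection{Three sources}
Let three jointly Gaussian sources have correlation coefficients $r_{jk}$ such that
\begin{equation}
r_{12}r_{13}r_{23}>0\qquad\text{and}\qquad |r_{jl}|>|r_{jk}r_{kl}|\quad\text{whenever }\{j,k,l\}=\{1,2,3\}.
\end{equation}
They form a one-factor model with squared loadings $r_{jk}r_{kl}/r_{jl}\in(0,1)$. Multiplying a source by $c\ne0$ only shifts its distortion by $\log|c|$. So Theorem~\ref{thm-region} gives the region on this open set of covariances.

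\subsubsection{Exchangeable sources}
Let $\sigma_k^2=\sigma^2$ and $D_k=D\le h(Y_1)$ for all $k\in\mc K$, with no constraint on $X$.

\begin{corollary}\label{cor-symmetric}
Let $N(u)=\big(1/\sigma_X^2+K(1-u)/\sigma^2\big)^{-1}$. The minimum sum-rate is
\begin{equation}
R_{\mathrm{sum}}(D)=\frac12\log\frac{\sigma_X^2}{N(u)}+\frac K2\log\frac1u,
\label{symmetric}
\end{equation}
where $u$ is the unique root in $(0,1]$ of $2\pi e\big(u\sigma^2+u^2N(u)\big)=e^{2D}$.
\end{corollary}

The proof is given at the end of Section~\ref{sec-weighted}.

%=====================================================================
\section{The Entropy of the Hidden Factor: Bounds from Both Sides}\label{secIV}
%=====================================================================

\subsection{Entropy Inequalities}

Fix a code and a vector $\gamma$, with no relation between the two. We compare the code with the test channels~\eqref{test-channel} through
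\begin{subequations}
\begin{align}
\xi_{\mc A}&=\tfrac2nh(X^n|M_{\mc A})-2h(X|U_{\mc A}),\\
\eta_k&=\tfrac2nh(Y_k^n|M_{\mc K})-2h(Y_k|U_{\mc K}),\\
\zeta_k&=\tfrac2nh(Y_k^n|X^n,M_{\mc K})-2h(Y_k|X,U_{\mc K}).
\end{align}
\end{subequations}
All of these are finite, since the messages take finitely many values. Define
\begin{equation}
\varepsilon_{\mc A}=\frac{N_{\mc K}}{N_{\mc A}}\,\xi_{\mc A}-\sum_{k\in\mc A}t_k\zeta_k,\qquad
s_k=\eta_k-x_k\xi_{\mc K}-(1+x_k)\zeta_k.
\label{deficits}
\end{equation}
Finally, let
\begin{equation}
Q_{\mc S}=\sum_{k\in\mc S}\frac{x_k}{1+x_k},\qquad Q'_{\mc S}=\sum_{k\in\mc S}\frac{x_kt_k}{1+x_k},\qquad
\theta_{\mc S}=\frac{1+Q'_{\mc S}}{1-Q_{\mc S}}\quad\text{if }Q_{\mc S}<1.
\end{equation}

\begin{theorem}\label{thm-inequalities}
For every code and every $\gamma$:
\begin{itemize}
\item[(a)] $\varepsilon_{\mc A}\ge0$ for all $\mc A\subseteq\mc K$;
\item[(b)] $s_k\ge0$ for all $k\in\mc K$;
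\item[(c)] for every non-empty $\mc S\subseteq\mc K$ with $Q_{\mc S}<1$,
\begin{equation}
\varepsilon_{\mc K}-\varepsilon_{\mc S^c}\le\sum_{k\in\mc S}\frac{\theta_{\mc S}+t_k}{1+x_k}\,s_k.
\label{main-inequality}
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
See Appendices~\ref{app-fisher} and~\ref{app-inequalities}.
\end{proof}

\begin{remark}
Parts (a) and (b) are known. They are the tangent forms of the basic inequality for the CEO problem~\cite{O05,PTR04} and of the strong entropy power inequality~\cite{C18}, respectively. We include their short proofs. Part (c) is new. For $\mc S=\mc K$ we have $\varepsilon_\emptyset=0$, and (c) says that $h(X^n|M_{\mc K})$ can exceed its lower bound (a) only if the entropies of the sources exceed their lower bounds (b) by a proportional amount.
\end{remark}

\subsection{Lower Bound on Weighted Sums}\label{sec-weighted}

For non-negative weights $\mu_1,\ldots,\mu_K$ and $\lambda_0,\ldots,\lambda_K$, let
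\begin{equation}
\mc L(\gamma)=\int_0^\infty f_{\{k:\,\mu_k>u\}}(\gamma)\,du+\sum_{k=0}^K\lambda_kd_k(\gamma).
\label{lagrangian}
\end{equation}
We call $\gamma$ \textit{stationary} if $\partial\mc L/\partial\gamma_k\ge0$ for all $k\in\mc K$, with equality whenever $\gamma_k>0$. This first-order condition already implies optimality among all codes.

\begin{proposition}\label{prop-weighted}
If $\gamma$ is stationary, then every tuple in $\mc{RD}^\star$ satisfies
\begin{equation}
\sum_{k=1}^K\mu_kR_k+\sum_{k=0}^K\lambda_kD_k\ge\mc L(\gamma).
\label{weighted}
\end{equation}
\end{proposition}

\begin{proof}
See Appendix~\ref{app-weighted}.
\end{proof}

To obtain Corollary~\ref{cor-symmetric}, take $\gamma_k=(1-u)/\sigma^2$, so that all $x_k$ have a common value $x$. By~\eqref{derivative}, this $\gamma$ is stationary for $\mu_k=1$, $\lambda_0=0$ and $\lambda_k=1/(1+(K-1)x^2)$. Then~\eqref{weighted} gives $\sum_kR_k\ge f_{\mc K}(\gamma)$, which is the right side of~\eqref{symmetric}. This sum-rate is attained by the rates~\eqref{vertex}. The proof of Proposition~\ref{prop-weighted} uses part (c) here exactly when $(K-1)x<1$, which holds for every $K$ once $u\le1/2$.

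\subsection{Sum-Rate with Interaction}

Suppose now that the encoders write a bounded number of bits on a public board, in any number of rounds. The earlier bits determine who writes next, and each bit is a function of the earlier bits and of the writer's source block. The decoder sees the transcript $M$. The sum-rate is $1/n$ times the logarithm of the number of possible transcripts. Interaction in the quadratic Gaussian CEO problem was studied in~\cite{PRT04}.

\begin{theorem}\label{thm-interaction}
With or without interaction, the minimum sum-rate at distortions $(D_0,\ldots,D_K)$ is
\begin{equation}
\min\big\{f_{\mc K}(\gamma):\ d_k(\gamma)\le D_k\text{ for }0\le k\le K\big\}.
\end{equation}
\end{theorem}

\begin{proof}
See Appendix~\ref{app-interaction}.
\end{proof}

\subsection{Application}

We compare~\eqref{symmetric} with the rate $R(D)$ of a single encoder that sees all the sources. Suppose that $v:=e^{2D}/(2\pi e\sigma^2)<1$. Subadditivity of entropy gives $R(D)\ge h(Y_{\mc K})-KD$. Equality holds because the error covariance $v\sigma^2\dv I$ lies below the source covariance, and is therefore achievable at this rate. Let $t=uN(u)/\sigma^2$ be the common value of the $t_k$. The covariance of $Y_{\mc K}$ given $U_{\mc K}$ has diagonal entries $u\sigma^2(1+t)$ and determinant $(u\sigma^2)^K(1+Kt)$. Since $R_{\mathrm{sum}}(D)=h(Y_{\mc K})-h(Y_{\mc K}|U_{\mc K})$, we get
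\begin{equation}
R_{\mathrm{sum}}(D)-R(D)=\frac K2\log(1+t)-\frac12\log(1+Kt).
\end{equation}
As $K\to\infty$ we have $u\to v$ and $Kt\to v/(1-v)$. Hence
\begin{equation}
\lim_{K\to\infty}\big(R_{\mathrm{sum}}(D)-R(D)\big)=\frac12\Big(\frac v{1-v}+\log(1-v)\Big).
\end{equation}
The total cost of distributed encoding thus stays bounded as sensors are added, and interaction recovers none of it.

%=====================================================================
\appendices
\numberwithin{equation}{section}
%=====================================================================

\section{Fisher Information Along Segments}\label{app-fisher}

Let $\dv V\in\mathbb R^d$ be a non-degenerate linear function of $(X,Y_{\mc K})$, and let $M$ be a finite-valued function of $Y_{\mc K}^n$. Fix a $d\times d$ matrix $\Sig\succ\dv0$. For $\dv0\preceq\dv A\preceq\Sig$, put $\bar{\dv A}=\Sig^{-1/2}\dv A\Sig^{-1/2}$ and
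\begin{equation}
\dv O_{\dv A}=(\dv I-\bar{\dv A})^{1/2}\Sig^{-1/2}\dv V+\bar{\dv A}^{1/2}\dv W,\qquad
\Phi(\dv A)=\frac2nh(\dv O_{\dv A}^n|M)-d\log(2\pi e),
\end{equation}
where $\dv W^n$ is i.i.d.\ standard Gaussian and independent of everything else.

If $\dv A\succ\dv0$, then $\dv O_{\dv A}$ is an observation of $\dv V$ with \textit{precision} $\boldsymbol\Pi=\dv A^{-1}-\Sig^{-1}$. By this we mean that it is statistically equivalent to $\boldsymbol\Pi^{1/2}\dv V+\dv W$. For such $\dv A$ define
\begin{equation}
\mmse(\dv A)=\frac1n\sum_{i=1}^n\mathbb E\big[\Cov(\dv V_i|\dv O_{\dv A}^n,M)\big],\qquad
\dv F(\dv A)=\dv A^{-1}\mmse(\dv A)\dv A^{-1}-\dv A^{-1}.
\end{equation}
The matrix $\dv F$ is a deficit of Fisher information. If $\dv0\prec\dv A\prec\Sig$, then $(\Sig-\dv A)^{-1}-\dv F(\dv A)$ is the per-letter Fisher information matrix of $\Sig^{1/2}(\dv I-\bar{\dv A})^{1/2}\dv O_{\dv A}$ given $M$. Parts (ii) and (iii) below are thus the de Bruijn identity and the Fisher information inequality. We prove them in MMSE form, which also covers singular $\boldsymbol\Pi$.

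\begin{lemma}\label{lem-basic}
\begin{itemize}
\item[(i)] $\Phi$ is continuous on $\{\dv0\preceq\dv A\preceq\Sig\}$.
\item[(ii)] If $\dv A(\tau)$ is affine and $\dv0\prec\dv A(\tau)\preceq\Sig$ on an open interval, then
$\frac d{d\tau}\Phi(\dv A(\tau))=-\tr\big(\dv F(\dv A(\tau))\,\frac{d\dv A}{d\tau}\big)$ on that interval.
\item[(iii)] If $\dv0\prec\dv A'\preceq\dv A\preceq\Sig$, then $\dv F(\dv A')\preceq\dv F(\dv A)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $h(\dv O^n_{\dv A}|M)=h(\dv O^n_{\dv A})-H(M)+H(M|\dv O^n_{\dv A})$. The vector $\dv O_{\dv A}$ is a non-degenerate Gaussian for every $\dv A$, so the first term is continuous. Write the sources and $\dv W^n$ as linear functions of one standard Gaussian vector $\dv G$. Observing $\dv O^n_{\dv A}$ amounts to observing $\dv R_{\dv A}\dv G$, where the orthogonal projection $\dv R_{\dv A}$ has constant rank and is continuous in $\dv A$. With $\dv G'$ an independent copy of $\dv G$,
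\[
\mathbb E[f(\dv G)|\dv R_{\dv A}\dv G]=\mathbb E\big[f(\dv R_{\dv A}\dv G+(\dv I-\dv R_{\dv A})\dv G')\,\big|\,\dv G\big].
\]
This is $L^2$-continuous in $\dv A$ for bounded continuous $f$, and by density for all $f\in L^2$. Taking for $f$ the indicators of the events $\{M=m\}$ shows that $H(M|\dv O^n_{\dv A})$ is continuous.

(ii) We have $\Phi(\dv A)=\frac2nI(\dv V^n;\dv O^n_{\dv A}|M)+\log\det\bar{\dv A}$. We use the following result of Palomar and Verd\'u~\cite{PV06}. For a real input $\dv S$ with finite second moments and independent standard Gaussian noise, the gradient of $I(\dv S;\dv H\dv S+\dv W)$ in $\dv H$ is $\dv H\,\mathbb E[\Cov(\dv S|\dv H\dv S+\dv W)]$.

The affine positive semidefinite matrix $\Sig-\dv A(\tau)$ has constant range on the open interval. So does $\boldsymbol\Pi=\Sig^{-1}(\Sig-\dv A)\dv A^{-1}$, and hence $\boldsymbol\Pi^{1/2}$ is smooth in $\tau$. Applying the gradient formula given each value of $M$ yields
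\[
\frac d{d\tau}\,\frac2nI(\dv V^n;\dv O^n_{\dv A}|M)=\tr\Big(\mmse(\dv A)\frac{d\boldsymbol\Pi}{d\tau}\Big),\qquad
\frac{d\boldsymbol\Pi}{d\tau}=-\dv A^{-1}\frac{d\dv A}{d\tau}\dv A^{-1}.
\]
Adding the derivative of $\log\det\bar{\dv A}$ proves the claim.

(iii) Let $\boldsymbol\Delta=\dv A'^{-1}-\dv A^{-1}\succeq\dv0$. Observing $\dv O_{\dv A'}$ is equivalent to observing $\dv O_{\dv A}$ and $\dv O'=\boldsymbol\Delta\dv V+\boldsymbol\Delta^{1/2}\dv W'$, with fresh noise $\dv W'$. Put $\hat{\dv V}_i=\mathbb E[\dv V_i|\dv O^n_{\dv A},M]$. The estimate $\dv A'(\dv A^{-1}\hat{\dv V}_i+\dv O'_i)$ of $\dv V_i$ has error $\dv A'\big(\dv A^{-1}(\dv V_i-\hat{\dv V}_i)-\boldsymbol\Delta^{1/2}\dv W'_i\big)$. Therefore
\[
\mmse(\dv A')\preceq\dv A'\big(\dv A^{-1}\mmse(\dv A)\dv A^{-1}+\boldsymbol\Delta\big)\dv A',
\]
which is equivalent to the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm-inequalities}}\label{app-inequalities}

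\subsection{Part (a)}

This is the argument of~\cite{EU14,Z21}. The score of $X^n$ given $M_{\mc A}$ is
\[
-\frac{X^n}{\sigma_X^2}+\mathbb E\Big[\sum_{k\in\mc A}\frac{Z_k^n}{\sigma_k^2}\,\Big|\,X^n,M_{\mc A}\Big].
\]
The two terms are uncorrelated, and the $Z_k^n$ are independent given $(X^n,M_{\mc A})$. The Fisher information per letter is therefore
\[
J=\frac1{\sigma_X^2}+\sum_{k\in\mc A}\Big(\frac1{\sigma_k^2}-\frac{m_k}{\sigma_k^4}\Big),
\]
where $m_k$ is the per-letter MMSE of $Y_k^n$ given $(X^n,M_{\mc A})$, or equivalently given $(X^n,M_{\mc K})$. The maximum entropy bound gives $m_k/\sigma_k^4\ge w_ke^{\zeta_k}\ge w_k(1+\zeta_k)$. Stam's inequality~\cite{DCT91}, averaged over $M_{\mc A}$ by Jensen's inequality, states that $\frac2nh(X^n|M_{\mc A})\ge\log(2\pi e/J)$. Hence
\[
1-\xi_{\mc A}\le e^{-\xi_{\mc A}}\le N_{\mc A}J\le1-N_{\mc A}\sum_{k\in\mc A}w_k\zeta_k,
\]
which is $\varepsilon_{\mc A}\ge0$.

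\subsection{The decoupling observations}

Fix a non-empty $\mc S\subseteq\mc K$. We apply Appendix~\ref{app-fisher} with $M=M_{\mc K}$, with
\[
\dv V=(V_k)_{k\in\{0\}\cup\mc S},\qquad V_k=Y_k\big/\sqrt{\Var(Y_k|U_{\mc K})},
\]
and with $\Sig=\Cov(\dv V|U_{\mc K})$. For the rest of this appendix, $j$ and $k$ range over $\mc S$. Put $\rho_k=\sqrt{x_k}$, $\brho=\dv e_0+\sum_k\rho_k\dv e_k$ and $\brho_{(k)}=\brho-\rho_k\dv e_k$. Then
\begin{align}
\Sig&=\brho\brho^\T+\sum_j(1-x_j)\dv e_j\dv e_j^\T,\\
\Sig_k&:=\Sig-\Sig\dv e_k\dv e_k^\T\Sig=(1-x_k)\brho_{(k)}\brho_{(k)}^\T+\sum_{j\ne k}(1-x_j)\dv e_j\dv e_j^\T.
\end{align}
Up to a rotation, $\dv O_{\Sig_k}$ consists of $V_k$ and independent noise, and $\dv O_{\Sig-\brho\brho^\T}$ consists of $V_0$ and independent noise. Also, the $Y_k^n$ are independent given $(X^n,M)$. Therefore
\begin{equation}
\Phi(\Sig)=0,\quad\Phi(\Sig_k)=\eta_k,\quad\Phi(\Sig-\brho\brho^\T)=\xi_{\mc K},\quad\Phi(\dv0)=\xi_{\mc K}+\sum_k\zeta_k.
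\label{endpoints}
\end{equation}

\begin{lemma}\label{lem-cross}
Let $\dv0\prec\dv A\preceq\Sig$. If row $k$ of $\dv A$ vanishes off the diagonal, then so does row $k$ of $\dv F(\dv A)$.
\end{lemma}

\begin{proof}
The probability of $\{M=m\}$ given $\dv V^n$ is a function of $V_0^n$ times a product of functions of the individual $V_j^n$. Moreover, $\Sig^{-1}$ differs from $\Cov(\dv V)^{-1}$ only on the diagonal. So the density of $\dv V^n$ given $(\dv O^n_{\dv A},M)$ has the form
\[
\exp\Big(-\frac12\sum_{i=1}^n\dv v_i^\T\dv A^{-1}\dv v_i\Big)\,g_0(v_0^n)\prod_jg_j(v_j^n),
\]
where the linear terms in the exponent have been absorbed in the factors $g_0,g_j$. Row $k$ of $\dv A^{-1}$ vanishes off the diagonal, so $V_k^n$ is conditionally independent of the other coordinates. The cross terms in row $k$ of $\mmse(\dv A)$ vanish, and with them those of $\dv F(\dv A)$.
\end{proof}

Let $\dv C\preceq\Sig$ be diagonal, with $C_{00}=0$ and $C_{kk}>0$ for all $k$. It will be chosen separately for (b) and (c). Take $c>0$ such that $c\,\dv e_0\dv e_0^\T\preceq\Sig_k$ for all $k$, and let $0<\delta<1$. For $0\le\tau\le1-\delta$ define
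\begin{equation}
\dv A=(1-\tau)\Sig+\tau\dv C,\qquad\dv A_k=(1-\tau)\Sig_k+\tau\dv C,\qquad\dv A_*=\tau\dv C+c\delta\,\dv e_0\dv e_0^\T.
\label{segments}
\end{equation}
For $\tau>0$ we have $\dv0\prec\dv A_*\preceq\dv A_k\preceq\dv A\preceq\Sig$. Write $\dv F,\dv F_k,\dv F_*$ for the values of $\dv F(\cdot)$ at $\dv A,\dv A_k,\dv A_*$. Lemmas~\ref{lem-basic}(iii) and~\ref{lem-cross} give
\begin{equation}
\dv F_*\preceq\dv F_k\preceq\dv F,\qquad\text{and row $k$ of $\dv F_k$ vanishes off the diagonal.}
\label{order}
\end{equation}
Lemma~\ref{lem-basic}(ii) gives, for $0<\tau<1-\delta$,
\begin{equation}
\frac{d\Phi(\dv A)}{d\tau}=\tr\big(\dv F(\Sig-\dv C)\big),\quad
\frac{d\Phi(\dv A_k)}{d\tau}=\tr\big(\dv F_k(\Sig_k-\dv C)\big),\quad
\frac{d\Phi(\dv A_*)}{d\tau}=-\tr(\dv F_*\dv C).
\label{derivatives}
\end{equation}

\subsection{Part (b)}

Take $\mc S=\{k\}$ and $\dv C=\Sig-\brho\brho^\T=(1-x_k)\dv e_k\dv e_k^\T$. Let
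\[
\Gamma(\tau)=\Phi(\dv A_k)-(1-x_k)\Phi(\dv A)-(1+x_k)\Phi(\dv A_*).
\]
Here $\Sig_k-\dv C=(1-x_k)(\dv e_0\dv e_0^\T-\dv e_k\dv e_k^\T)$. By~\eqref{order} and~\eqref{derivatives},
\[
-\frac{\Gamma'(\tau)}{1-x_k}\ge\brho^\T\dv F\brho-(\dv F_k)_{00}-x_k(\dv F_k)_{kk}=\brho^\T(\dv F-\dv F_k)\brho\ge0.
\]
So $\Gamma(0)\ge\Gamma(1-\delta)$. Letting $\delta\to0$ and using Lemma~\ref{lem-basic}(i) and~\eqref{endpoints}, we get $\eta_k-(1+x_k)(\xi_{\mc K}+\zeta_k)\ge-\xi_{\mc K}$. This is $s_k\ge0$.

\subsection{Part (c)}

\textit{Step 1: the encoders outside $\mc S$.}
Let $\nu=N_{\mc S^c}/N_{\mc K}$. Let $\Phi^\circ$ and $F^\circ$ be the functions of Appendix~\ref{app-fisher} for the scalar $V_0$, the message $M_{\mc S^c}$ and the reference variance $\nu$. Then $\Phi^\circ(\nu)=0$ and $\Phi^\circ(0)=\xi_{\mc S^c}$. We claim that along~\eqref{segments},
\begin{equation}
(\dv F)_{00}\le F^\circ\big((1-\tau)\nu\big).
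\label{helper}
\end{equation}

The matrix $\dv B=\Sig^{-1}-\Cov(\dv V|U_{\mc S^c})^{-1}$ is diagonal and positive semidefinite, with $\dv B\dv e_0=\dv0$ and $\dv B\prec\Sig^{-1}$. Put $\tilde{\dv A}=(\dv A^{-1}-\dv B)^{-1}=\Cov(\dv V|U_{\mc S^c},\dv O_{\dv A})$ and $a=\tilde A_{00}$. Given $(\dv O^n_{\dv A},M_{\mc S^c})$, the density of $\dv V^n$ is a Gaussian density with per-letter covariance $\tilde{\dv A}$, multiplied by a function of $v_0^n$. The conditional law of the other coordinates given $V_0^n$ is therefore the Gaussian one. Hence the per-letter MMSE matrix of $\dv V^n$ given $(\dv O^n_{\dv A},M_{\mc S^c})$ is
\begin{equation}
\tilde{\dv A}+\frac{m-a}{a^2}\,\tilde{\dv A}\dv e_0\dv e_0^\T\tilde{\dv A},
\label{partial-mmse}
\end{equation}
where $m$ is the corresponding MMSE of $V_0^n$.

Since $Z^n_{\mc S}$ is independent of $(X^n,M_{\mc S^c})$, we may regard $\dv O_{\dv A}$ as an observation of $V_0$ in independent Gaussian noise. Its precision is $1/a-1/\nu$, because it reduces $\Var(V_0|U_{\mc S^c})=\nu$ to $a$. Thus $(m-a)/a^2=F^\circ(a)$. Further conditioning on $M_{\mc S}$ can only decrease~\eqref{partial-mmse}, and $\dv A^{-1}\dv e_0=\tilde{\dv A}^{-1}\dv e_0$. It follows that $(\dv F)_{00}\le F^\circ(a)$.

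By the Woodbury identity,
\[
a=\max_{\dv y}\Big\{(\dv e_0+\dv B^{1/2}\dv y)^\T\dv A\,(\dv e_0+\dv B^{1/2}\dv y)-\|\dv y\|^2\Big\}.
\]
The right side is convex in $\dv A$ and equals $\nu$ at $\Sig$. It equals $0$ at $\dv C$, since $\dv C\dv e_0=\dv0$ and $\dv B^{1/2}\dv C\dv B^{1/2}\prec\dv I$. So $a\le(1-\tau)\nu$, and~\eqref{helper} follows from Lemma~\ref{lem-basic}(iii).

\textit{Step 2: the choice of $\dv C$.}
Let $\psi=1/\theta_{\mc S}\in(0,1)$, and define
\[
p_k=\frac{1+\psi t_k}{1+x_k},\qquad p=\sum_kp_k,\qquad u_k=p_k(1-x_k),\qquad
\ell_k=u_k-\frac\psi2=\frac{(2-\psi)(1-x_k)}{2(1+x_k)}>0.
\]
From $\psi(1+Q'_{\mc S})=1-Q_{\mc S}$ and $t_k(1-x_k)=x_k$ we obtain
\begin{equation}
\sum_kp_kx_k=1-\psi,\qquad u_k(1+x_k)=1-(1-\psi)x_k,\qquad\bar u:=\sum_ku_k=p-1+\psi.
\label{identities}
\end{equation}
Set $\dv C=\sum_k(\ell_k/p_k)\dv e_k\dv e_k^\T$. Then
\begin{align}
\Sig-\dv C&=\brho\brho^\T+\frac\psi2\sum_j\frac{\dv e_j\dv e_j^\T}{p_j}\succeq\dv0,\\
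\Sig_k-\dv C&=\dv P_k-\frac{\ell_k}{p_k}\dv e_k\dv e_k^\T,\qquad
\dv P_k:=(1-x_k)\brho_{(k)}\brho_{(k)}^\T+\frac\psi2\sum_{j\ne k}\frac{\dv e_j\dv e_j^\T}{p_j}\succeq\dv0.
\end{align}

\textit{Step 3: a positive semidefinite decomposition.}
Define $\dv c_k=\rho_k\big(\ell_k\brho_{(k)}-\frac\psi2\dv e_0\big)$, whose $k$-th entry is zero, and
\begin{equation}
\dv T_k=p_k\dv P_k+(1-p_k)\frac{\ell_k}{p_k}\dv e_k\dv e_k^\T+\dv e_k\dv c_k^\T+\dv c_k\dv e_k^\T.
\end{equation}
We claim that
\begin{equation}
\dv T_k\succeq\dv0\qquad\text{and}\qquad\sum_k\dv T_k=(p-1)(\Sig-\dv C)+\psi\,\dv e_0\dv e_0^\T.
\label{decomposition}
\end{equation}

For the first claim, let $\dv b_k=(\rho_k/p_k)\sum_{j\ne k}p_j\rho_j\dv e_j$ and $y_k=\sum_{j\ne k}p_jx_j=1-\psi-p_kx_k$. The second identity in~\eqref{identities} gives $(1-x_k)y_k=u_k-\psi$ and $x_ky_k=1-p_k$. Hence
\[
p_k\dv P_k\dv b_k=\rho_k\Big((u_k-\psi)\brho_{(k)}+\frac\psi2(\brho_{(k)}-\dv e_0)\Big)=\dv c_k,\qquad
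\dv b_k^\T\dv c_k=\frac{\ell_k}{p_k}x_ky_k=(1-p_k)\frac{\ell_k}{p_k}.
\]
Therefore $\dv T_k=(\dv I+\dv e_k\dv b_k^\T)\,p_k\dv P_k\,(\dv I+\dv b_k\dv e_k^\T)\succeq\dv0$.

For the second claim, we compute the entries of $\sum_k\dv T_k$. For distinct $j,l\in\mc S$, they are
\begin{align*}
(0,0):&\quad\bar u=p-1+\psi,\\
(0,j):&\quad\rho_j\big(\bar u-u_j+\ell_j-\tfrac\psi2\big)=(p-1)\rho_j,\\
(j,l):&\quad\rho_j\rho_l\big(\bar u-u_j-u_l+\ell_j+\ell_l\big)=(p-1)\rho_j\rho_l,\\
(j,j):&\quad x_j(\bar u-u_j)+\frac{\psi(p-p_j)}{2p_j}+(1-p_j)\Big(1-x_j-\frac\psi{2p_j}\Big)=(p-1)\Big(x_j+\frac\psi{2p_j}\Big).
\end{align*}
The last equality uses $x_j(\psi-u_j)+1-x_j-u_j=0$, which is again~\eqref{identities}. This proves~\eqref{decomposition}.

\textit{Step 4: monotonicity.}
Let
\[
\Gamma(\tau)=\sum_kp_k\Phi(\dv A_k)-(p-1)\Phi(\dv A)-\Phi(\dv A_*)-\frac\psi\nu\,\Phi^\circ\big((1-\tau)\nu\big).
\]
For $0<\tau<1-\delta$,
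\begin{align*}
-\Gamma'(\tau)&\stackrel{(a)}{=}(p-1)\tr\big(\dv F(\Sig-\dv C)\big)+\psi F^\circ\big((1-\tau)\nu\big)-\sum_kp_k\tr\big(\dv F_k(\Sig_k-\dv C)\big)-\tr(\dv F_*\dv C)\\
&\stackrel{(b)}{\ge}\tr\Big(\dv F\big[(p-1)(\Sig-\dv C)+\psi\,\dv e_0\dv e_0^\T\big]\Big)-\sum_k\tr\Big(\dv F_k\Big[p_k\dv P_k+(1-p_k)\frac{\ell_k}{p_k}\dv e_k\dv e_k^\T\Big]\Big)\\
&\stackrel{(c)}{=}\sum_k\tr\big((\dv F-\dv F_k)\dv T_k\big)\ \stackrel{(d)}{\ge}\ 0.
\end{align*}
Here $(a)$ is Lemma~\ref{lem-basic}(ii). Step $(b)$ uses~\eqref{helper} and $(\dv F_*)_{kk}\le(\dv F_k)_{kk}$. Step $(c)$ uses~\eqref{decomposition} and $\dv e_k^\T\dv F_k\dv c_k=0$, which holds by~\eqref{order}. In $(d)$, both factors in each trace are positive semidefinite.

Thus $\Gamma(0)\ge\Gamma(1-\delta)$. As $\delta\to0$, the matrices~\eqref{segments} at $\tau=1-\delta$ all tend to $\dv C$, and their coefficients in $\Gamma$ sum to zero. By Lemma~\ref{lem-basic}(i) and~\eqref{endpoints},
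\begin{equation}
\sum_kp_k\eta_k-\xi_{\mc K}-\sum_k\zeta_k\ge-\frac\psi\nu\,\xi_{\mc S^c}.
\end{equation}
Substituting $\eta_k=s_k+x_k\xi_{\mc K}+(1+x_k)\zeta_k$ and using~\eqref{identities}, we get
\[
\sum_kp_ks_k\ge\psi\Big(\xi_{\mc K}-\sum_kt_k\zeta_k-\frac{\xi_{\mc S^c}}\nu\Big)=\psi\,(\varepsilon_{\mc K}-\varepsilon_{\mc S^c}).
\]
Dividing by $\psi$ gives~\eqref{main-inequality}. \hfill$\square$

\section{Proof of Proposition~\ref{prop-weighted}}\label{app-weighted}

It suffices to treat tuples that satisfy~\eqref{entropy-region} for some code. Put $g=\lambda_0+\sum_{k\in\mc K}\lambda_kx_k$ and
\[
\chi(z)=z-g-\int_z^\infty\Big(\frac{N_{\{k:\,\mu_k\le u\}}}{N_{\mc K}}-1\Big)du.
\]
Differentiating~\eqref{lagrangian} gives
\begin{equation}
-2w_k\frac{\partial\mc L}{\partial\gamma_k}=\lambda_k(1+x_k)-\mu_k-t_k\chi(\mu_k).
\label{derivative}
\end{equation}

\textit{Step 1: silent encoders.}
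By stationarity, \eqref{derivative} is non-positive, and it can be negative only if $\gamma_k=0$. In that case neither the function $\chi$ nor the value $\mc L(\gamma)$ depends on $\mu_k$. The right side of~\eqref{derivative} is continuous in $\mu_k$, and it is non-negative at $\mu_k=0$ because $\chi(0)\le0$. So we can lower $\mu_k$ until it vanishes. This does not increase the left side of~\eqref{weighted}. We may therefore assume that
\begin{equation}
\lambda_k(1+x_k)=\mu_k+t_k\chi(\mu_k)\qquad\text{for all }k\in\mc K.
\label{kkt}
\end{equation}

\textit{Step 2: reduction to the quantities~\eqref{deficits}.}
Label the encoders so that $\mu_1\ge\cdots\ge\mu_K\ge\mu_{K+1}:=0$. Put
\[
\mc S_j=\{1,\ldots,j\},\qquad\alpha_j=\mu_j-\mu_{j+1},\qquad\beta_j=\alpha_jN_{\mc S_j^c}/N_{\mc K}\ge\alpha_j.
\]
Then $\chi_k:=\chi(\mu_k)=\mu_1-g-\sum_{j<k}\beta_j$, and $\chi_{K+1}\le0$. For every $\mc S$,
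\begin{align}
\sum_{k\in\mc S}R_k&\ge\frac1nI(X^n,Y_{\mc S}^n;M_{\mc S}|M_{\mc S^c})=\frac1nI(X^n;M_{\mc S}|M_{\mc S^c})+\frac1n\sum_{k\in\mc S}I(Y_k^n;M_k|X^n)\nonumber\\
&=f_{\mc S}(\gamma)+\frac12\Big(\xi_{\mc S^c}-\xi_{\mc K}-\sum_{k\in\mc S}\zeta_k\Big).
\label{rate-bound}
\end{align}
Let $\Delta$ be twice the left side of~\eqref{weighted} minus twice its right side. By~\eqref{entropy-region} and~\eqref{rate-bound},
\begin{align}
\Delta&\ge\sum_{j=1}^K\alpha_j\Big(\xi_{\mc S_j^c}-\xi_{\mc K}-\sum_{k\le j}\zeta_k\Big)+\lambda_0\xi_{\mc K}+\sum_{k=1}^K\lambda_k\eta_k\nonumber\\
&=\sum_{k=1}^K\lambda_ks_k+\sum_{j=1}^K\beta_j\varepsilon_{\mc S_j^c}-\chi_1\varepsilon_{\mc K}.
\label{reduction}
\end{align}
For the equality, substitute~\eqref{deficits}. The remaining coefficient of $\zeta_k$ is $\lambda_k(1+x_k)-\mu_k-t_k\chi_k$, which vanishes by~\eqref{kkt}. If $\chi_1\le0$, then $\Delta\ge0$ by parts (a) and (b) of Theorem~\ref{thm-inequalities}.

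\textit{Step 3: the case $\chi_1>0$.}
Let $m\le K$ be the largest index with $\chi_m>0$. For $j<m$ set $\omega_j=\beta_j$ and $a_j=\alpha_j$. Set also $\omega_m=\chi_m$ and $a_m=\mu_m$. Since $\chi_{m+1}\le0$, we have $0<\omega_m\le\beta_m$. For $k\le m$,
\begin{equation}
\chi_k=\sum_{j=k}^m\omega_j,\qquad\mu_k=\sum_{j=k}^ma_j.
\label{tails}
\end{equation}
Write $Q_j,Q'_j,\theta_j$ for $Q_{\mc S_j},Q'_{\mc S_j},\theta_{\mc S_j}$. By~\eqref{kkt},
\[
\chi_1=\mu_1-g\le\mu_1-\sum_{k\le m}\frac{x_k}{1+x_k}(\mu_k+t_k\chi_k).
\]
In view of~\eqref{tails}, this reads
\begin{equation}
\sum_{j=1}^m\big[\omega_j(1+Q'_j)-a_j(1-Q_j)\big]\le0.
\label{budget}
\end{equation}
The terms with $j<m$ are non-negative, because $\omega_j\ge a_j\ge0$. So the last term is non-positive, which forces $Q_m<1$. Hence $Q_j\le Q_m<1$ for all $j\le m$, and the $j$-th term of~\eqref{budget} equals $(1-Q_j)(\omega_j\theta_j-a_j)$. It follows that, for $k\le m$,
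\[
(1-Q_m)\sum_{j=k}^m(\omega_j\theta_j-a_j)\le\sum_{j=1}^m(1-Q_j)(\omega_j\theta_j-a_j)\le0.
\]
That is, $\sum_{j=k}^m\omega_j\theta_j\le\mu_k$. Now apply~\eqref{main-inequality} to $\mc S_1,\ldots,\mc S_m$ with weights $\omega_1,\ldots,\omega_m$. Since $s_k\ge0$, we obtain
\[
\chi_1\varepsilon_{\mc K}-\sum_{j=1}^m\omega_j\varepsilon_{\mc S_j^c}\le\sum_{k=1}^m\frac{s_k}{1+x_k}\sum_{j=k}^m\omega_j(\theta_j+t_k)\le\sum_{k=1}^m\frac{\mu_k+t_k\chi_k}{1+x_k}\,s_k=\sum_{k=1}^m\lambda_ks_k.
\]
As $\omega_j\le\beta_j$ and all $\varepsilon_{\mc A}$ and $s_k$ are non-negative, \eqref{reduction} gives $\Delta\ge0$. \hfill$\square$

\section{Proof of Theorem~\ref{thm-region}}\label{app-region}

The function $\mc S\mapsto f_{\mc S}(\gamma)$ is supermodular by convexity of $-\log$, and $f_\emptyset=0$. So, for any labeling of the encoders, the rates
\begin{equation}
r_k(\gamma)=f_{\{1,\ldots,k\}}(\gamma)-f_{\{1,\ldots,k-1\}}(\gamma)
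\label{vertex}
\end{equation}
satisfy $\sum_{k\in\mc S}r_k(\gamma)\ge f_{\mc S}(\gamma)$ for all $\mc S$, with equality for $\mc S=\mc K$.

\subsection{Converse part}

Fix a tuple in $\mc{RD}^\star$. Let $\kappa(\gamma)$ be the largest of the numbers
\[
\frac1{|\mc S|}\Big(f_{\mc S}(\gamma)-\sum_{k\in\mc S}R_k\Big)\quad(\mc S\ne\emptyset),\qquad d_k(\gamma)-D_k\quad(0\le k\le K).
\]
It is continuous and tends to infinity as any $\gamma_k\to1/\sigma_k^2$. So it has a minimum $\kappa^*$, attained at some $\gamma^*$. We must show that $\kappa^*\le0$.

The multiplier rule for a maximum of smooth functions gives $a_{\mc S}\ge0$ and $\lambda_k\ge0$, not all zero, with two properties. They vanish on the terms that do not attain the maximum at $\gamma^*$. Moreover, $\gamma^*$ satisfies the first-order conditions for a minimum of
\[
\mc L_0=\sum_{\mc S}a_{\mc S}f_{\mc S}+\sum_{k=0}^K\lambda_kd_k
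\]
subject to $\gamma\ge0$.

Put $\mu_k=\sum_{\mc S\ni k}a_{\mc S}$, and label the encoders in order of decreasing $\mu_k$. The integral in~\eqref{lagrangian} then equals
\[
\sum_k\mu_kr_k(\gamma)=\sum_{\mc S}a_{\mc S}\sum_{k\in\mc S}r_k(\gamma)\ge\sum_{\mc S}a_{\mc S}f_{\mc S}(\gamma).
\]
Hence $\mc L\ge\mc L_0$ everywhere. On the other hand, $f_{\mc S}(\gamma^*)\le\sum_{k\in\mc S}(R_k+\kappa^*)$ for all $\mc S$, so
\begin{equation}
\mc L(\gamma^*)\le\sum_{k=1}^K\mu_k(R_k+\kappa^*)+\sum_{k=0}^K\lambda_k(D_k+\kappa^*)=\mc L_0(\gamma^*).
\label{tight}
\end{equation}
Thus equality holds in~\eqref{tight}, and $\gamma^*$ minimizes $\mc L-\mc L_0$. It satisfies the first-order conditions for both $\mc L_0$ and $\mc L-\mc L_0$, and is therefore stationary for $\mc L$. Comparing~\eqref{weighted} with~\eqref{tight} gives $\kappa^*\big(\sum_k\mu_k+\sum_k\lambda_k\big)\le0$. So $\kappa^*\le0$, and $\gamma^*$ satisfies~\eqref{region}.

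\subsection{Direct part}

We use the Berger-Tung scheme~\cite{B77,T78} with the test channels~\eqref{test-channel}; see~\cite{O05,WTV08} for its Gaussian form. At rates that satisfy~\eqref{region}, up to an arbitrarily small excess, it yields estimates $\tilde Y_{k,i}$ of all the $Y_{k,i}$, $0\le k\le K$. Their average squared errors are at most $v_k+\delta$, where $v_k=\Var(Y_k|U_{\mc K})$. Let $\hat Y_{k,i}$ be the Gaussian density with mean $\tilde Y_{k,i}$ and variance $v_k$. The average loss is then at most
\[
\frac12\log(2\pi v_k)+\frac{v_k+\delta}{2v_k}=d_k(\gamma)+\frac\delta{2v_k}.
\]
So every tuple that satisfies~\eqref{region} lies in $\mc{RD}$. Since $\mc{RD}\subseteq\mc{RD}^\star$, the three sets coincide. \hfill$\square$

\section{Proof of Theorem~\ref{thm-interaction}}\label{app-interaction}

Achievability without interaction follows from Theorem~\ref{thm-region} and~\eqref{vertex}. For the converse, minimize the largest of $f_{\mc K}(\gamma)-R_{\mathrm{sum}}$ and the $d_k(\gamma)-D_k$, as in Appendix~\ref{app-region}. The minimizer $\gamma$ is stationary for weights with $\mu_1=\cdots=\mu_K=\mu$. It therefore suffices to prove that every protocol satisfies
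\[
\mu R_{\mathrm{sum}}+\frac1n\sum_{k=0}^K\lambda_kh(Y_k^n|M)\ge\mc L(\gamma).
\]

Replace $M_{\mc K}$ throughout by the transcript $M$. Each event $\{M=m\}$ is a product set in $(Y_1^n,\ldots,Y_K^n)$. So the $Y_k^n$ remain independent given $(X^n,M)$, and Lemma~\ref{lem-cross} remains valid. The proofs of $\varepsilon_{\mc K}\ge0$ and $s_k\ge0$ are unchanged.

Step 1 of Appendix~\ref{app-weighted} lowers only the weights of encoders with $\gamma_k=0$. Hence every set $\mc S=\mc S_j$ with $\alpha_j>0$ has $\gamma_k=0$ for all $k\in\mc S^c$. Only these sets carry non-zero weight in Steps 2 and 3. For such a set, take $M_{\mc S^c}$ to be a constant. Then $\xi_{\mc S^c}=0$, and $\zeta_k\le0$ for $k\in\mc S^c$ because conditioning reduces entropy. Thus $\varepsilon_{\mc S^c}\ge0$. The proof of~\eqref{main-inequality} still applies, as it uses only that $M_{\mc S^c}$ is a function of $M$ and that $Z^n_{\mc S}$ is independent of $(X^n,M_{\mc S^c})$. Finally, $f_{\mc S}(\gamma)=f_{\mc K}(\gamma)$, so
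\[
R_{\mathrm{sum}}\ge\frac1nI(X^n,Y^n_{\mc K};M)=f_{\mc K}(\gamma)-\frac12\Big(\xi_{\mc K}+\sum_{k\in\mc K}\zeta_k\Big)\ge f_{\mc S}(\gamma)+\frac12\Big(\xi_{\mc S^c}-\xi_{\mc K}-\sum_{k\in\mc S}\zeta_k\Big).
\]
This replaces~\eqref{rate-bound}. Since $\sum_j\alpha_j\le\mu$, the bound~\eqref{reduction} holds, and the rest of Appendix~\ref{app-weighted} applies as written. \hfill$\square$

\end{document}
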